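# A sharp stability criterion for automatic generation control with deadbands, losses, reserve shortages and delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slow automatic generation control (AGC) is known to be locally stable for all frequency biases when droop is linear, the network is lossless, reserves are sufficient and communication is ideal. We prove convergence from every initial controller state while allowing nonlinear droop with deadbands, losses below an explicit bound, reserve shortages, anti-windup, asynchronous sampling and delays. The criterion is $\theta^2+(T/\tau_{\min})^2<1$. Here $\theta$ measures bias mismatch and losses, $T$ is the lag of the plant, and $\tau_{\min}$ is the smallest integrator time constant. Without losses, $\theta<1$ for all biases and the criterion cannot be improved. With arbitrarily small losses, stability for all biases is false.

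## 1. Previous results and what is new

In an interconnection of $N$ areas, the AGC of area $k$ integrates its area control error (ACE) with time constant $\tau_k$. The ACE is the net interchange deviation plus $b_k$ times the frequency deviation, where $b_k>0$ is the *bias*.

**Previous results.** Simpson-Porco [1, Theorem III.1] proved that, for a smooth exponentially stable plant and any biases, sufficiently slow AGC is locally exponentially stable. The theorem assumes linear droop, no losses, strictly sufficient reserves in every area, and continuous undelayed communication. It gives no value for the threshold on the time constants. Deadbands, losses, sampling, saturated operation and anti-windup are explicitly left out.

Simpson-Porco and Monshizadeh [2] derive AGC stability from a criterion for diagonal stability of diagonal-plus-rank-one matrices. They also treat small constant perturbations of such matrices. The 2026 tutorial [3] presents the same argument for a linear model.

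Two general results are also relevant. For linear plants, Casasanta and Simpson-Porco [4] obtain a qualitative low-gain threshold that is uniform in the ratios of the loop gains. Projected integral control is analysed in [5] when the steady-state map is strongly monotone. To my knowledge, none of the existing theorems covers AGC with nonlinear droop and arbitrary biases beyond a neighbourhood of the equilibrium. Remark 6 shows that a single deadband can rule out a common diagonal Lyapunov matrix.

**New results.**

1. Theorem 1 gives the explicit criterion $\theta^2+(T/\tau_{\min})^2<1$. It allows nonlinear droop, losses, reserve shortages, and operation with or without anti-windup.
2. Theorem 2 gives exponential convergence from every controller state, for nonsmooth plants with arbitrary bounded delays and sampling periods. One threshold serves for all ratios $\tau_j/\tau_k$. This theorem contains [1, Theorem III.1].
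3. Theorem 3 shows that the lossless criterion and the loss bound are sharp. It also shows that the "all biases" conclusion of [1] fails under arbitrarily small losses.
4. Corollary 4 verifies all hypotheses for a standard multi-area model with arbitrary governor deadbands, and gives global convergence.

**Method.** The key step is Lemma 5: up to a relative error $\theta$, each area's steady-state ACE is a monotone function of its own command. The proof treats the ACE as a wave variable, as in [6], and uses Minty's parametrization of monotone graphs [7]. We also use a Lur'e-type integral as in [1] and a converse Lyapunov function in the style of Yoshizawa [8].

## 2. Model

On $\mathbb R^N$ put
$$\langle y,z\rangle=\sum_k \frac{y_kz_k}{b_k},\qquad \|y\|^2=\langle y,y\rangle .$$
For signals put $\|y\|_t^2=\int_0^t\|y(s)\|^2ds$. The Euclidean norm is $|\cdot|$. A function of one real variable *has slopes in* an interval if all its difference quotients lie in that interval. Loads are constant.

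### 2.1 Steady state

The command $\xi_k$ of area $k$ lies in a compact interval $I_k$ with nonempty interior. Let $I=\prod_k I_k$, and let $\pi_k:\mathbb R\to I_k$ be the nearest-point projection.

A constant command $\xi\in I$ produces a common frequency deviation $f(\xi)\in\mathbb R$, interchange deviations $n(\xi)\in\mathbb R^N$, and deviations of the area losses $\ell(\xi)\in\mathbb R^N$. The steady-state error is
$$e_k(\xi)=n_k(\xi)+b_kf(\xi).$$
Write $\Delta$ for the difference of values at any two points of $I$. We assume throughout:

- **(S1) Area balance.** We have $n_k(\xi)+\ell_k(\xi)=\nu_k(\xi_k,f(\xi))$. The function $\nu_k:I_k\times\mathbb R\to\mathbb R$ has slopes in $[c_-,c_+]\subset(0,\infty)$ in its first argument, and in $[-M_k,-m_k]\subset(-\infty,0)$ in its second.
- **(S2) Interchange balance.** $\Delta f\cdot\sum_k\Delta n_k\ge0$.
- **(S3) Marginal losses.** $\|\Delta\ell\|\le\lambda\|\Delta e\|$ for a constant $\lambda\ge0$.

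If tie lines are metered at common points, then $\sum_k n_k=0$. In that case (S2) holds, and $\|\Delta e\|^2=\|\Delta n\|^2+\|b\,\Delta f\|^2$. So (S3) says that losses depend on interchanges and frequency with Lipschitz constant $\lambda$ in this norm. A lossless network has $\lambda=0$.

The main example is
$$\nu_k(\xi_k,f)=\varphi_k(\xi_k)-P^L_k-D_kf-g_k(f).\tag{1}$$
Here $\varphi_k$ is the total set-point change, $P_k^L$ is the load deviation, and $D_k>0$ is the load damping. The governor response $g_k$ is any nondecreasing Lipschitz function with $g_k(0)=0$, so it may include deadbands and limits. One can take $m_k=D_k$ and $M_k=D_k+\operatorname{Lip}g_k$.

In [1], $g_k(f)=f/R_k$. There $\varphi_k$ is piecewise linear with positive slopes on an interval $I_k$, outside which all participating units are saturated.

The "textbook" controller of [1] adds set-points minus power outputs to the ACE. In steady state this adds $g_k(f)$. To cover it, let $n_k$ be the interchange deviation plus $g_k(f)$, and delete $g_k$ from (1). Then $\sum_kn_k=\sum_kg_k(f)$, so (S2) still holds.

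Define
$$K=\max_k\max\Big\{\frac{b_k}{m_k},\frac{M_k}{b_k}\Big\},\qquad \gamma=\frac{K-1}{K+1},\qquad \theta=\gamma+(1+\gamma)\lambda .$$
Equivalently, $\gamma$ is the maximum of $|b_k-\beta|/(b_k+\beta)$ over all $k$ and all $\beta\in[m_k,M_k]$. We have
$$\theta<1\iff\lambda<1/K.$$
In particular, **$\theta<1$ for all positive biases when $\lambda=0$.**

### 2.2 Controller

Let $\hat e(t)$ be the error signal that the controllers actually receive. A *trajectory* consists of a locally absolutely continuous $\eta$ and a locally square-integrable $\hat e$ on $[0,\infty)$ such that, almost everywhere,
$$\tau_k\dot\eta_k=-\hat e_k-a_k,\qquad \xi_k=\pi_k(\eta_k),\qquad a_k\,(\xi_k-s)\ge0\quad\text{for all }s\in I_k.\tag{2}$$
The anti-windup signal $a$ is otherwise arbitrary. This includes no anti-windup ($a=0$, as in [1]), back-calculation ($a_k$ a positive multiple of $\eta_k-\xi_k$), and clamping of $\eta_k$ to $I_k$. Put $\tau_{\min}=\min_k\tau_k>0$.

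An *operating point* is a point $\bar\xi\in I$ such that $\bar e=e(\bar\xi)$ satisfies
$$\bar e_k\,(s-\bar\xi_k)\ge0\qquad\text{for all $k$ and all }s\in I_k.\tag{3}$$
Thus each area either has zero error or has exhausted its reserve in the direction needed. Any zero of $e$ in $I$ is an operating point.

A trajectory has *lag at most $T$* if, for some finite $c_0$,
$$\|\hat e-e(\xi)\|_t\le T\|\dot\xi\|_t+c_0\qquad\text{for all }t\ge0.\tag{4}$$
For a stable linear plant with transfer matrix $G$ from $\xi$ to $\hat e$, the transfer matrix from $\dot\xi$ to $\hat e-e(\xi)$ is $(G(s)-G(0))/s$. So one can take
$$T=\big\|(G(s)-G(0))/s\big\|_{H^\infty},\tag{5}$$
with the operator norm induced by $\|\cdot\|$. Quantities of this kind are familiar in low-gain integral control; see for example [9].

### 2.3 Plant and communication

For Theorem 2 the plant is $\dot x=F(x,v)$, $y=Y(x,v)$, with applied command $v\in I$ and error output $y$. We use the following nonsmooth version of the stability assumption of [1].

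**(P)** The maps $F,Y$ are Lipschitz on $\mathbb R^{n_x}\times I$. There is a Lipschitz map $X:I\to\mathbb R^{n_x}$ with $F(X(\xi),\xi)=0$ and $Y(X(\xi),\xi)=e(\xi)$. There are $C_0\ge1$, $\alpha>0$ and $r\in(0,\infty]$ such that, for every $\xi\in I$, the flow $\Phi_t(x,\xi)$ with constant input $\xi$ satisfies
$$|\Phi_t(x,\xi)-X(\xi)|\le C_0\exp(-2\alpha t)\,|x-X(\xi)|\quad\text{if }t\ge0,\ |x-X(\xi)|<r.$$

Plant and controller are connected by
$$v_k(t)=\xi_k(\sigma_k(t)),\qquad \hat e_k(t)=y_k(\sigma_k'(t)),\tag{6}$$
where $\sigma_k,\sigma_k'$ are Borel functions with values in $[\max(0,t-\delta),t]$. This covers time-varying delays, asynchronous sample-and-hold, and bounded runs of lost packets.

Our statements concern all solutions on $[0,\infty)$. For the three anti-windup rules named above, such solutions exist by Picard iteration. For clamping one uses that the reflection map of an interval is Lipschitz in the supremum norm [10].

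## 3. Results

**Theorem 1 (explicit criterion).** If $\theta<1$, there is exactly one operating point $\bar\xi$. If
$$\boxed{\ \theta^2+\big(T/\tau_{\min}\big)^2<1,\ }\tag{7}$$
then every trajectory with lag at most $T$ satisfies $\xi(t)\to\bar\xi$, and both $\xi-\bar\xi$ and $\hat e-\bar e$ belong to $L^2(0,\infty)$.

Without losses, (7) reads
$$\tau_{\min}>\frac{K+1}{2\sqrt K}\,T .$$

**Theorem 2 (exponential convergence).** Assume (P) and $\theta<1$, and fix $\delta\ge0$. There are $\tau^*<\infty$ and $r^*>0$, with $r^*=\infty$ if $r=\infty$, for which the following holds. If $\tau_{\min}\ge\tau^*$, then every solution of the closed loop (2), (6) with
$$\eta(0)\in\mathbb R^N\text{ arbitrary},\qquad |x(0)-X(\xi(0))|<r^*$$
satisfies $(x(t),\xi(t))\to(X(\bar\xi),\bar\xi)$ exponentially.

If $\bar\xi$ is interior to $I$, then $\bar e=0$, and $(x,\eta)=(X(\bar\xi),\bar\xi)$ is an exponentially stable equilibrium.

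To recover [1, Theorem III.1] for both of its controllers, take linear $g_k$, $\lambda=0$, $\delta=0$ and $a=0$. If the plant hypotheses hold only near the equilibrium, let $I$ be a small box around it, extend $F,Y$ as Lipschitz maps from a neighbourhood, and reduce $r$. By stability, nearby solutions never meet these modifications.

**Theorem 3 (sharpness).**

**(a)** Let $\gamma\in(0,1)$ and $T,\tau>0$ satisfy $\gamma^2+(T/\tau)^2\ge1$. There is a stable, linear, lossless two-area plant with this $\gamma$ and lag at most $T$ whose closed loop with $\tau_1=\tau_2=\tau$ has a nonconstant periodic solution.

**(b)** For every $K\ge1$ and $\lambda>1/K$, there is a system satisfying (S1)–(S3), with zero lag, whose zero-error equilibrium is unstable for all time constants.

**(c)** For every $\lambda>0$ there is a three-area steady-state model with linear droop, positive biases and losses $\ell=(0,0,-\lambda n_1)$ that satisfies (S1)–(S3) and has the following property. For some $\tau^0\in(0,\infty)^3$, every stable linear plant with this steady state is unstable under AGC with time constants $\Lambda\tau^0$, for all sufficiently large $\Lambda$.

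The losses in (c) describe area 1 importing power through area 3, with marginal loss factor $\lambda$.

Finally, consider the standard model
$$H\dot\omega=P-P^L-D\omega-\psi,\qquad \dot\psi=\mathcal L\omega,\qquad t_g\dot P=-P+\varphi(v)-g(\omega).\tag{8}$$
Here $\omega$ collects the area frequency deviations, and $\psi\in\mathbf 1^\perp$ collects the interchange deviations. The matrices $H,D$ are positive diagonal, $t_g>0$, and $\mathcal L$ is the Laplacian of a connected weighted undirected graph. The maps $\varphi,g$ act componentwise and are as in (1), with $\varphi_k$ having slopes in $[c_-,c_+]$. The output is $y_k=\psi_k+b_k\omega_k$.

**Corollary 4.** For (8), any positive biases and any $\delta\ge0$, there is $\tau^*$ such that, if $\tau_{\min}\ge\tau^*$, the plant state and the commands converge exponentially from every initial condition. If $P_k^L\in\varphi_k(I_k)$ for all $k$, then $\omega\to0$ and $\psi\to0$.

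No bound on the governor gains or the deadband widths is required.

## 4. The steady-state inequality

**Lemma 5.** Fix any $\bar\xi\in I$. There are functions $h_k:I_k\to\mathbb R$, with $h_k(\bar\xi_k)=0$ and slopes in $[(1-\gamma)c_-,(1+\gamma)c_+]$, such that $h(\xi)=(h_k(\xi_k))_k$ and $E(\xi)=e(\xi)-e(\bar\xi)$ satisfy
$$\|h(\xi)-E(\xi)\|\le\theta\,\|E(\xi)\|\qquad\text{for all }\xi\in I.\tag{9}$$

*Proof.* Let $\bar f=f(\bar\xi)$. For $s\in I_k$, let $J_k(s)$ be the solution $J$ of
$$\nu_k(s,\bar f+J)-\nu_k(\bar\xi_k,\bar f)=b_kJ .\tag{10}$$
It exists and is unique, because the left side is continuous and decreasing in $J$. Put $h_k=2b_kJ_k$. Clearly $h_k(\bar\xi_k)=0$.

Subtracting (10) at two points $s,s'$ gives
$$c\,(s-s')=(b_k+\beta)\big(J_k(s)-J_k(s')\big)$$
for some $c\in[c_-,c_+]$ and $\beta\in[m_k,M_k]$. Since $2b_k/(b_k+\beta)\in[1-\gamma,1+\gamma]$, the slope bounds follow.

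Now fix $\xi$. Let $\tilde n,\tilde f,\tilde\ell$ be the values of $n,f,\ell$ at $\xi$ minus their values at $\bar\xi$. By (S1),
$$\tilde n_k+\tilde\ell_k=\nu_k(\xi_k,\bar f+\tilde f)-\nu_k(\bar\xi_k,\bar f).$$
Subtract (10) at $s=\xi_k$. For some $\beta_k\in[m_k,M_k]$, depending on $\xi$, we get
$$\tilde n_k+\tilde\ell_k-b_kJ_k(\xi_k)=\beta_k\big(J_k(\xi_k)-\tilde f\big).$$
Hence
$$h_k(\xi_k)=\frac{2b_k}{b_k+\beta_k}\big(\tilde n_k+\beta_k\tilde f+\tilde\ell_k\big).$$
With $\Gamma_k=(b_k-\beta_k)/(b_k+\beta_k)\in[-\gamma,\gamma]$, this becomes
$$h_k(\xi_k)=E_k+\Gamma_k\,(\tilde n_k-b_k\tilde f)+(1+\Gamma_k)\,\tilde\ell_k .$$
By (S2),
$$\|E\|^2-\|\tilde n-b\tilde f\|^2=4\tilde f\sum_k\tilde n_k\ge0 .$$
Together with (S3), this gives $\|h-E\|\le\gamma\|E\|+(1+\gamma)\lambda\|E\|$. ∎

In the language of waves, $\Gamma_k$ is a reflection coefficient. Cohn's classical tuning $b_k=\beta_k$ is impedance matching.

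**Remark 6.** A common diagonal Lyapunov matrix need not exist. For two lossless areas with local frequency-response slopes $\beta_1,\beta_2$, the matrix used in [1, 2] is
$$\mathcal B=\frac1{\beta_1+\beta_2}\begin{pmatrix}b_1+\beta_2&b_1-\beta_1\\ b_2-\beta_2&b_2+\beta_1\end{pmatrix}.$$
The symmetric part of $\operatorname{diag}(1,\rho)\mathcal B$ is positive definite exactly when
$$4\rho(b_1+\beta_2)(b_2+\beta_1)>\big(b_1-\beta_1+\rho(b_2-\beta_2)\big)^2 .$$
Take $b=(1,1)$ and $\beta_2=0.01$. The slope $\beta_1=0.01$, inside a deadband, forces $\rho<2$. The slope $\beta_1=20$, outside it, forces $\rho>2$.

## 5. Proof of Theorem 1

**The operating point.** Let $\theta<1$. Inequality (9) implies
$$(1-\theta)\|E\|\le\|h\|\le2\|E\|,\qquad \langle h,E\rangle\ge(1-\theta)\|E\|^2.\tag{11}$$
The base point in Lemma 5 is arbitrary, so the first inequality shows that $e$ is Lipschitz. By Brouwer's theorem, the map $\xi\mapsto(\pi_k(\xi_k-e_k(\xi)))_k$ has a fixed point $\bar\xi$. A fixed point satisfies (3). From now on, apply Lemma 5 at this $\bar\xi$.

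If $\xi$ is another operating point, adding the two instances of (3) gives $E_k(\xi)(\xi_k-\bar\xi_k)\le0$ for each $k$. Since $h_k(\xi_k)$ has the sign of $\xi_k-\bar\xi_k$, we get $\langle h,E\rangle\le0$. By (11), $E=0$ and $h=0$. Thus $\xi=\bar\xi$.

**Two dissipation inequalities.** Along a trajectory put
$$d=\hat e-e(\xi),\qquad Q=\hat e-\bar e=E+d,\qquad w_k=\tau_k\dot\xi_k,\qquad \kappa=\sqrt{1-\theta^2}.$$
Define
$$V_1=\sum_k\frac{2\tau_k}{b_k}\int_{\bar\xi_k}^{\eta_k}h_k(\pi_k(s))\,ds,\qquad V_2=\sum_k\frac{2\tau_k}{b_k}\,\bar e_k(\xi_k-\bar\xi_k).$$
The sign of $h_k$, together with (2) and (3), gives
$$V_1\ge0,\qquad V_2\ge0,\qquad\langle h,a\rangle\ge0,\qquad\langle h,\bar e\rangle\ge0 .$$

By (9) and $d=Q-E$,
$$\begin{aligned}2\langle h,Q\rangle&\ge2\langle E,Q\rangle-2\theta\|E\|\|Q\|\\&=\big(\|E\|-\theta\|Q\|\big)^2+\kappa^2\|Q\|^2-\|d\|^2 .\end{aligned}$$
Since $\dot V_1=-2\langle h,Q+\bar e+a\rangle$, we obtain, almost everywhere,
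$$\dot V_1\le-\kappa^2\|Q\|^2+\|d\|^2-2\langle h,\bar e\rangle.\tag{12}$$

Next, for almost every $t$,
$$w_k(t)\in\{0,-\hat e_k(t)\}.\tag{13}$$
Indeed, if $\xi_k(t)$ is interior to $I_k$, then $\xi_k=\eta_k$ near $t$ and $a_k(t)=0$. If $\xi_k(t)$ is an endpoint and $t>0$, then $\xi_k$ has an extremum at $t$, so its derivative vanishes if it exists.

By (13), $\langle\hat e,w\rangle=-\|w\|^2$. Therefore
$$\dot V_2=2\langle\hat e-Q,w\rangle=-2\|w\|^2-2\langle Q,w\rangle\le\|Q\|^2-\|w\|^2.\tag{14}$$

**Conclusion.** Let $\varepsilon=T/\tau_{\min}$. Condition (7) says $\varepsilon<\kappa$. Integrating (12) and (14), and using (4), gives
$$\kappa\|Q\|_t\le\|d\|_t+\sqrt{V_1(0)},\qquad \|w\|_t\le\|Q\|_t+\sqrt{V_2(0)},\qquad \|d\|_t\le\varepsilon\|w\|_t+c_0 .$$
Hence, for all $t$,
$$(\kappa-\varepsilon)\|Q\|_t\le c_0+\sqrt{V_1(0)}+\varepsilon\sqrt{V_2(0)} .$$
So $Q$, $w$, $d$ and $E=Q-d$ belong to $L^2$. By (11) and the lower slope bound on $h_k$, so does $\xi-\bar\xi$. Since also $\dot\xi\in L^2$, the function $\|\xi-\bar\xi\|^2$ and its derivative are integrable. Thus $\xi(t)\to\bar\xi$. ∎

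## 6. Proof of Theorem 2

Write $z=x-X(\xi)$ and keep the notation of Section 5. In Steps 1–3, $C$ denotes constants that depend only on the plant, $b$ and $\delta$.

**Step 1: a Lyapunov function for the plant.** Choose $t_0>0$ with $C_0\exp(-\alpha t_0)\le1$, and put
$$W(x,\xi)=\max_{0\le s\le t_0}\exp(\alpha s)\,|\Phi_s(x,\xi)-X(\xi)| .$$
By Gronwall's inequality, $W$ is Lipschitz.

Suppose $|z|<r$. Then (P) gives $|z|\le W\le C_0|z|$. It also shows that the maximum equals the supremum over all $s\ge0$. Consequently
$$W(\Phi_s(x,\xi),\xi)\le\exp(-\alpha s)\,W(x,\xi)\qquad(s\ge0).$$
Along a solution, for almost every $t$,
$$x(t+s)-\Phi_s(x(t),\xi(t))=s\big[F(x(t),v(t))-F(x(t),\xi(t))\big]+o(s).$$
Hence, almost everywhere while $|z|<r$,
$$\dot W\le-\alpha W+C\big(\|\dot\xi\|+\|v-\xi\|\big).\tag{15}$$

**Step 2: a bound on the transient error.** Set $\dot\xi=0$ for negative times, and define $\zeta\ge0$ by
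$$\dot\zeta=-\alpha\zeta+\|\dot\xi\|,\qquad\zeta(0)=|z(0)|.$$
By (6), $\|v(t)-\xi(t)\|\le\int_{t-\delta}^t\|\dot\xi\|$. Fubini's theorem then gives
$$\int_0^t\exp(-\alpha(t-s))\,\|v(s)-\xi(s)\|\,ds\le\delta\exp(\alpha\delta)\,\zeta(t).$$
Integrating (15) yields $|z(t)|\le C\zeta(t)$.

With $t'=\sigma_k'(t)$, the Lipschitz bounds give
$$|d_k(t)|=\big|Y_k(x(t'),v(t'))-Y_k(X(\xi(t)),\xi(t))\big|\le C\Big(|z(t')|+\int_{t-2\delta}^t\|\dot\xi\|\Big).$$
Moreover, $\zeta(t')\le\exp(\alpha\delta)\zeta(t)$ and $\int_{t-2\delta}^t\|\dot\xi\|\le\exp(2\alpha\delta)\zeta(t)$. So there is $A\ge1$, depending only on the plant, $b$ and $\delta$, such that
$$|z|\le A\zeta,\qquad\|d\|\le A\zeta\tag{16}$$
on every interval $[0,t_1)$ on which $|z|<r$.

**Step 3: the plant stays in its region of stability.** Let $e_{\max}=\max_I\|e\|$, and set
$$\tau^*=\max\Big\{\frac{2A}{\alpha\kappa},\frac{4Ae_{\max}}{\alpha r}\Big\},\qquad r^*=\frac r{2A}.$$
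If $r=\infty$, then (16) already holds for all time. Otherwise, while $|z|<r$, (13) and (16) give $\|\dot\xi\|\le(e_{\max}+A\zeta)/\tau_{\min}$. Hence
$$\dot\zeta\le-\frac\alpha2\,\zeta+\frac{\alpha r}{4A}.$$
Since $\zeta(0)<r/(2A)$, we get $\zeta\le r/(2A)$ and $|z|\le r/2$. By continuity, $|z|$ never reaches $r$, so (16) holds for all time. In particular, by Young's convolution inequality, the solution has lag at most $A/\alpha$.

**Step 4: exponential decay.** Put
$$\mathcal V=V_1+\frac{\kappa^2}2V_2+\frac{2A^2}\alpha\zeta^2 .$$
We have
$$\frac d{dt}\zeta^2\le-\alpha\zeta^2+\frac{\|w\|^2}{\alpha\tau_{\min}^2},\qquad \frac{2A^2}{\alpha^2\tau_{\min}^2}\le\frac{\kappa^2}2 .$$
Combining these with (12), (14) and (16) gives
$$\dot{\mathcal V}\le-\frac{\kappa^2}2\|Q\|^2-A^2\zeta^2-2\langle h,\bar e\rangle .$$
By (11) and (16), $\|h\|\le2\|Q\|+2A\zeta$. The lower slope bound on $h_k$ and (3) therefore give a constant $c>0$ with
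$$\dot{\mathcal V}\le-cR,\qquad R=\|\xi-\bar\xi\|^2+\langle\bar e,\xi-\bar\xi\rangle+\zeta^2 .$$
All three terms of $R$ are nonnegative, so $\mathcal V$ is nonincreasing.

To compare $\mathcal V$ with $R$, write the $k$th integral in $V_1$ as
$$\int_{\bar\xi_k}^{\xi_k}h_k(s)\,ds+h_k(\xi_k)(\eta_k-\xi_k).$$
At each time there are two cases.

- If the last term vanishes for every $k$, then $\mathcal V\le C_1R$. The constant $C_1$ depends on the time constants but not on the solution.
- Otherwise some $\xi_k$ is an endpoint of $I_k$ different from $\bar\xi_k$. Then $R\ge R_0$ for a constant $R_0>0$ depending only on $I$, $b$ and $\bar\xi$. So $\mathcal V\le\mathcal V(0)\le(\mathcal V(0)/R_0)R$.

In both cases
$$\dot{\mathcal V}\le-\mu\mathcal V,\qquad\mu=\frac{c}{\max\{C_1,\mathcal V(0)/R_0\}}.$$
The function $\mathcal V$ dominates a positive multiple of $\|\xi-\bar\xi\|^2+|z|^2$, and $X$ is Lipschitz. This proves exponential convergence.

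If $\bar\xi$ is interior, then $\bar e=0$ by (3), and $V_2=0$. So $\mathcal V(0)$ is at most a constant times $|x(0)-X(\bar\xi)|^2+\|\eta(0)-\bar\xi\|^2$. When this is small, $\mu=c/C_1$ and $\xi$ stays interior, so $\eta=\xi$ for all time. This proves exponential stability. ∎

## 7. Proof of Theorem 3

In all three examples $I=[-1,1]^N$ and $\sum_kn_k=0$.

**(a)** A plant with lag at most $T'\le T$ also has lag at most $T$. We may therefore assume $\gamma=\sin\phi$ and $T=\tau\cos\phi$, with $0<\phi<\pi/2$. Take
$$b=(1+\gamma,1-\gamma),\qquad\beta=(1-\gamma,1+\gamma),\qquad\nu_k=\xi_k/b_k-\beta_kf,\qquad\ell=0 .$$
Both areas have $|b_k-\beta_k|/(b_k+\beta_k)=\gamma$. Solving the balance equations gives $f=\frac12(\xi_1/b_1+\xi_2/b_2)$ and
$$e=G_0\xi,\qquad G_0=\begin{pmatrix}1&\gamma/b_2\\-\gamma/b_1&1\end{pmatrix}.$$
The eigenvalues of $G_0$ are $1\pm i\tan\phi$.

Put $\Omega=1/(T\sin\phi)$ and $q=\Omega\cot(\phi/2)$, and define
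$$L(s)=-T\,\frac{2\Omega s}{(s+\Omega)^2}\,\frac{q-s}{q+s},\qquad G(s)=G_0+sL(s)\,\mathrm{Id}.$$
The matrix $G$ is real rational, proper and stable. Also $\|L\|_{H^\infty}=T$ and $L(i\Omega)=-T\exp(-i\phi)$. By (5), a stable realization of $G$ has lag at most $T$. Moreover,
$$i\Omega\big(\tau+L(i\Omega)\big)=i\Omega\tau\sin\phi\,(\sin\phi+i\cos\phi)=-(1-i\tan\phi).$$
So $i\Omega\tau\,\mathrm{Id}+G(i\Omega)$ is singular. The linear closed loop therefore has a periodic solution in which $\xi$ is a nonzero sinusoid. A small multiple of it stays in the interior of $I$ and solves (2).

**(b)** Take $N=1$, $b=K$, $\nu=\xi-f$ and $\ell=-\lambda Kf$. Then $e=Kf$ and $\ell=-\lambda e$, so (S1)–(S3) hold. The balance equation gives $e=K\xi/(1-\lambda K)$, which has negative slope. Hence the origin of $\tau\dot\xi=-e(\xi)$ is unstable for every $\tau>0$.

**(c)** Take $\nu_k=\xi_k-\beta_kf$ and, for small $\epsilon>0$,
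$$b=(\epsilon,\epsilon^{-1},\epsilon),\qquad\beta=(\epsilon^{-1},\epsilon,\epsilon),\qquad\tau^0=(\epsilon,\epsilon^{-1},1).$$
The balance equations have a unique solution, with
$$f=\frac{(1+\lambda)\xi_1+\xi_2+\xi_3}{(1+\lambda)\beta_1+\beta_2+\beta_3}.$$
Thus $e=G_0\xi$ for a matrix $G_0$. Since $b_1=b_3$, we have $\|\Delta\ell\|\le\lambda\|\Delta n\|\le\lambda\|\Delta e\|$, which is (S3).

We seek a complex solution of $s\tau_k^0\xi_k=-e_k$ with $\operatorname{Re}s>0$ and $f=1$. Substituting $\xi_k=n_k+\beta_k+\ell_k$ gives
$$n_1=-\frac{s+\epsilon}{1+\epsilon s},\qquad n_2=-\frac{1+\epsilon s}{s+\epsilon},\qquad n_3=-\epsilon+\frac{\lambda s}{1+s}\,n_1 .$$
The remaining equation, $\sum_k n_k=0$, is
$$\chi_\epsilon(s):=\Big(1+\frac{\lambda s}{1+s}\Big)\frac{s+\epsilon}{1+\epsilon s}+\frac{1+\epsilon s}{s+\epsilon}+\epsilon=0 .$$
As $\epsilon\to0$, locally uniformly in $\operatorname{Re}s>0$,
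$$\chi_\epsilon(s)\to\frac{(1+\lambda)s^3+s^2+s+1}{s(1+s)} .$$
The Routh array of the numerator has first column $1+\lambda,\ 1,\ -\lambda,\ 1$. The numerator therefore has two zeros in the open right half-plane. By Hurwitz's theorem, $\chi_\epsilon$ has a zero there for small $\epsilon$. The corresponding $\xi$ is nonzero because $f=1$.

Fix such an $\epsilon$. Then $\det(s\operatorname{diag}\tau^0+G_0)$ has a zero in the open right half-plane. For any stable proper rational $G$ with $G(0)=G_0$,
$$\det\big(s\operatorname{diag}\tau^0+G(s/\Lambda)\big)\to\det\big(s\operatorname{diag}\tau^0+G_0\big)$$
locally uniformly as $\Lambda\to\infty$. By Hurwitz's theorem again, the left side has a zero $s_\Lambda$ with $\operatorname{Re}s_\Lambda>0$ for all large $\Lambda$. Then $s_\Lambda/\Lambda$ is an unstable closed-loop eigenvalue. ∎

## 8. Proof of Corollary 4

At a steady state of (8) with $v=\xi$, connectivity gives $\omega=f\mathbf 1$. Then $\psi_k=\nu_k(\xi_k,f)$, with $\nu_k$ as in (1). The equation $\sum_k\nu_k(\xi_k,f)=0$ determines $f$ uniquely as a Lipschitz function of $\xi$. So $X$ is Lipschitz, and (S1)–(S3) hold with $\lambda=0$. It remains to verify the decay estimate in (P) with $r=\infty$. We use a Popov-type function.

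Fix $v=\xi$, and let $\omega,\psi,P$ now denote deviations from the steady state. Put $\tilde g_k(s)=g_k(f(\xi)+s)-g_k(f(\xi))$, so that
$$0\le s\,\tilde g_k(s)\le(\operatorname{Lip}g_k)\,s^2 .$$
Set $p=\omega+t_g\dot\omega$ and $q=\psi+t_g\dot\psi\in\mathbf 1^\perp$. The map $(\omega,\psi,P)\mapsto(\omega,p,q)$ is a linear isomorphism independent of $\xi$. In these coordinates,
$$t_g\dot\omega=p-\omega,\qquad H\dot p=-Dp-q-\tilde g(\omega),\qquad\dot q=\mathcal Lp .$$
Let $D_0=\min_kD_k$, let $\mathcal L^+$ be the pseudoinverse of $\mathcal L$, and put
$$U=\tfrac12p^{\mathsf T}Hp+\tfrac12q^{\mathsf T}\mathcal L^+q+t_g\sum_k\int_0^{\omega_k}\tilde g_k(s)\,ds+\tfrac12D_0t_g|\omega|^2 .$$
Then
$$\dot U=-p^{\mathsf T}Dp-\omega^{\mathsf T}\tilde g(\omega)+D_0\,\omega^{\mathsf T}(p-\omega)\le-\tfrac12D_0\big(|p|^2+|\omega|^2\big).$$
Also, with $C$ independent of $\xi$,
$$\frac d{dt}\,q^{\mathsf T}Hp=p^{\mathsf T}\mathcal LHp-q^{\mathsf T}\big(Dp+q+\tilde g(\omega)\big)\le-\tfrac12|q|^2+C\big(|p|^2+|\omega|^2\big).$$

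For small $\epsilon>0$, the function $U+\epsilon\,q^{\mathsf T}Hp$ is bounded above and below by positive multiples of $|\omega|^2+|p|^2+|q|^2$. Its derivative is at most a negative multiple of that sum. All constants are independent of $\xi$. Thus (P) holds with $r=\infty$, and Theorem 2 applies.

If $\varphi_k(\xi_k^0)=P_k^L$ for all $k$, then $f(\xi^0)=0$ and $n(\xi^0)=0$. So $\xi^0$ is the unique operating point, and the frequency and interchange deviations tend to zero. ∎

## 9. Scope

As in [1], we assume constant loads and positive load damping. Outside Corollary 4, stability of the plant without AGC is a hypothesis. Deadbands are continuous and have no hysteresis. The constants $T$, $\lambda$ and $\tau^*$ may depend on the biases.

Sharpness is meant over the class of plants satisfying the hypotheses, and a particular plant may tolerate faster control. We do not claim that (7) is optimal when $\lambda$ and $T$ are both positive.
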